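\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Special values of trigonometric Dirichlet series and Tornheim sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Straub states that $\sum_{n\geq1}(\sec^a\csc^b)(\pi n\rho)/n^s$
lies in $\pi^s\Q(\rho)$ when $\rho$ is a real quadratic irrationality and the
integer $s>\max(a,b,1)$ has the parity of $b$. We give a short elementary
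proof, which includes convergence and the refinement for $\rho^2\in\Q$. The
series is expanded into double sums, and these are all evaluated by a single
three-term recurrence. No modular transformation formula is needed.
\end{abstract}

\section{Introduction}

Evaluations of trigonometric Dirichlet series at real quadratic
irrationalities go back to Lerch \cite{lerch}, who considered the cotangent.
Explicit formulas in that case were proved by Berndt \cite{berndt} and
Arakawa \cite{arakawa}. The secant was taken up by M.~Lal\'{\i}n, F.~Rodrigue
and M.~Rogers \cite{lrr}, whose rationality conjecture was settled by
P.~Charollois and M.~Greenberg \cite{cg} and by B.~Berndt and A.~Straub
\cite{bs}. Two typical values, both recorded in \cite{lrr}, are
\begin{equation*}
  \sum_{n=1}^\infty\frac{\cot(\pi n\frac{1+\sqrt5}{2})}{n^3}
  =-\frac{\pi^3}{45\sqrt5},\qquad
  \sum_{n=1}^\infty\frac{\sec(\pi n\sqrt2)}{n^2}=-\frac{\pi^2}{3}.
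\end{equation*}
Straub \cite[Theorem 1.1]{straub} extended these results to all the series
\begin{equation*}
  \psi^{a,b}_s(\rho)=\sum_{n=1}^\infty
  \frac{\sec^a(\pi n\rho)\csc^b(\pi n\rho)}{n^s},\qquad a,b\in\Z.
\end{equation*}
The aim of this note is a simpler proof of his theorem, which reads as follows.

\begin{theorem}[Straub]\label{thm:main}
Suppose that the integers $a,b,s$ satisfy $s\geq\max(a,b,1)+1$ and
$s\equiv b\pmod 2$. At every real quadratic irrationality $\rho$, the series
$\psi^{a,b}_s(\rho)$ converges absolutely, and
\begin{equation*}
  \psi^{a,b}_s(\rho)\in\pi^s\Q(\rho).
\end{equation*}
When $\rho^2\in\Q$ and $a+b\geq0$, its value lies in $(\pi\rho)^s\Q$.
\end{theorem}

The only earlier proof of the full theorem that we know of is the one in
\cite{straub}. It starts from the transformation laws of two Eichler
integrals, namely Ramanujan's formula for $\zeta(2m+1)$ and the functional
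equation of \cite{lrr}. These laws are extended from generators to a
congruence subgroup, differentiated repeatedly, and then specialized to a real
fixed point. A case analysis reduces $\psi^{a,b}_s$ to derivatives of four
basic series. Convergence is proved there, for all real algebraic
irrationalities, from the theorems of Thue--Siegel--Roth and Worley.

Our proof works directly at the quadratic irrationality. Partial fractions turn
$\psi^{a,b}_s(2\tau)$ into double sums of $n^{-s}z^{-k}$, where $z=n\tau+m$. A
solution of Pell's equation gives a change of variables $(n,m)\mapsto(n',m')$
for which
\begin{equation}\label{eq:key}
  n'=\eps n+Cz,\qquad z=\eps z',
\end{equation}
with a unit $\eps$ and an integer $C$. By the first relation, replacing $n$ by
$n'/\eps$ changes the sum only by sums with smaller $k$ and by elementary
terms. By the second, the same replacement multiplies the sum by $\eps^{s-k}$.
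As $\eps^{s-k}\neq1$, the sum is determined by induction on $k$.

We write $e(t)=e^{2\pi it}$ and read two-sided series as limits of symmetric
partial sums. Three classical facts are used without proof. The first is that
$X^2-dY^2=1$ has an integer solution with $Y>0$ for each positive nonsquare
integer $d$ \cite{lenstra}. The second \cite[Chapter II]{weil} is that, for
$t\notin\Z$ and $k\geq1$, the series $E_k(t)=\sum_{m\in\Z}(t+m)^{-k}$ satisfy
\begin{equation}\label{eq:E}
  E_1(t)=\pi\cot(\pi t),\qquad E_{k+1}(t)=-\frac1k\frac{d}{dt}E_k(t).
\end{equation}
The third is the Fourier expansion of the Bernoulli polynomials
\cite[Theorem 4.11]{aik}: for real $t$ and integers $p\geq1$,
\begin{equation}\label{eq:F}
  F_p(t)=\sum_{n\neq0}\frac{e(nt)}{n^p}
  =-\frac{(2\pi i)^p}{p!}B_p(t-\lfloor t\rfloor),
\end{equation}
except that $F_1(t)=0$ for $t\in\Z$. In all cases $F_p(t)\in\pi^p\Q(i,t)$.

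\begin{remark}
The work closest to ours in method is that of M.~Furusawa and T.~Narahara
\cite{fn}, who evaluate the cotangent series by summing a truncated double
series in two ways. For that series (the case $k=1$, $r=0$ below) they already
use the telescoped form of our recurrence \eqref{eq:rec}, as well as the
factorization \eqref{eq:base}. What we add is a family of double sums which is
closed under the recurrence, so that poles of every order are handled by the
same step, and a convergence argument which makes truncation estimates
unnecessary.

The other ingredients also have a history. Recurrences like \eqref{eq:rec} are
standard for Tornheim's double series \cite{tornheim,hwz}; see
\cite[Theorem 3.1]{ss} for a version with a parameter. Lattice sums of
reciprocals of linear forms also underlie Sczech's cocycle \cite{sczech}. The
choice of a matrix by Pell's equation, and the comparison of $\rho$ with its
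conjugate, follow \cite{lrr,cg,bs,straub}. Our induction on $k$ is the
counterpart of the induction on the order of the derivative in \cite{straub}.
\end{remark}

\section{Convergence}\label{sec:conv}

From now on, $r\in\frac14\Z$ and $\tau$ is a real quadratic irrationality.
Thus $\tau$ and its conjugate $\bar\tau$ are the roots of an integer polynomial
$c_2x^2+c_1x+c_0$ with $c_2>0$. Let $\|t\|$ be the distance from $t$ to $\Z$.
The following lemma is proved by a classical spacing argument; compare
\cite[Chapter 2, Section 3]{kn}.

\begin{lemma}\label{lem:conv}
For $k\geq1$, the series $\sum_{n\neq0}|n|^{-k-1}\|n\tau+r\|^{-k}$ converges.
\end{lemma}

\begin{proof}
Since $\|4n\tau\|\leq4\|n\tau+r\|$, we may assume that $r=0$ and $n>0$. If $m$
is the integer nearest to $n\tau$, then $c_2(m-n\tau)(m-n\bar\tau)$ is a
nonzero integer and $|m-n\bar\tau|\ll n$. Hence $\|n\tau\|\geq\delta/n$ for
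some $\delta>0$, and so it is enough to treat $k=1$.

By the same inequality, the points $0,\tau,\ldots,N\tau$ of $\R/\Z$ are at
least $\delta/N$ apart. The $j$th of them on either side of $0$ is therefore
at distance at least $j\delta/N$ from $0$, so that
\begin{equation*}
  \sum_{N/2<n\leq N}\frac1{n^2\|n\tau\|}
  \leq\frac8{N^2}\sum_{j=1}^N\frac N{j\delta}\ll\frac{\log 2N}{N}.
\end{equation*}
Now sum over $N=1,2,4,8,\ldots$.
\end{proof}

As $|E_k(t)|\ll\|t\|^{-k}$ for real $t$, it follows that
\begin{equation*}
  Z_{s,k}=Z_{s,k}(\tau,r)=\sum_{n\neq0}\frac{E_k(n\tau+r)}{n^s}
\end{equation*}
converges absolutely for all integers $s>k\geq1$.

\section{Background on Pell's equation}\label{sec:pell}

Choose integers $X$ and $Y>0$ with $X^2-16(c_1^2-4c_0c_2)Y^2=1$. Since $X$ is
odd, we can fix its sign so that $X\equiv1\pmod4$. The matrix
\begin{equation*}
  \gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}
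  =\begin{pmatrix}X-4c_1Y&-8c_0Y\\8c_2Y&X+4c_1Y\end{pmatrix}
\end{equation*}
then satisfies
\begin{equation*}
  \det\gamma=1,\qquad\gamma\equiv I\pmod 4,\qquad C>0,\qquad
  A\tau+B=\tau(C\tau+D).
\end{equation*}
The same matrix serves for $\bar\tau$.

Let $\Lambda=\Z\times(r+\Z)$. Because $\gamma^{\pm1}\equiv I\pmod4$, the map
\begin{equation*}
  (n,m)\mapsto(n',m')=(An+Cm,\,Bn+Dm)
\end{equation*}
is a permutation of $\Lambda$. Put
\begin{equation*}
  z=n\tau+m,\qquad z'=n'\tau+m',\qquad\eps=A-C\tau.
\end{equation*}
Then the two relations \eqref{eq:key} hold. The first is immediate. The second
follows from $z'=(C\tau+D)z$ and $\eps(C\tau+D)=A(C\tau+D)-C(A\tau+B)=1$.
Note that $\eps$ is real and irrational, and so is not a root of unity.

\section{Tornheim sums}\label{sec:tornheim}

A \emph{row} of $\Lambda$ consists of the points with a given $n$, and a
\emph{column} of the points with a given $n'$. To sum \emph{by rows} is to sum
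along each row first and then over $n$; likewise for columns. Our summands will
tend to zero along the rows or columns in question, so it does not matter where
the symmetric partial sums are centered. We consider
\begin{equation*}
  T(p,q,k)=\sum_{\substack{(n,m)\in\Lambda\\ nn'\neq0}}
  \frac1{n^p\,(n')^q\,z^k},
\end{equation*}
summed by rows if $q=0$ and by columns if $p=0$. In the remaining cases, we are
free to use either order.

\begin{lemma}\label{lem:order}
Let $p,q\geq1$ and $0\leq k<p+q$. Then $T(p,q,k)$ converges by rows and by
columns to the same value. Moreover, $T(p,q,0)\in\pi^{p+q}\Q(i)$.
\end{lemma}

\begin{proof}
The map $(n,m)\mapsto(n,n')$ identifies $\Lambda$ with the set of integer pairs
satisfying $n'\equiv An+Cr\pmod C$. This set has indicator function
$\frac1C\sum_{j=1}^Ce(j(n'-An-Cr)/C)$. For $k=0$, either order of summation
therefore gives
\begin{equation}\label{eq:base}
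  T(p,q,0)=\frac1C\sum_{j=1}^Ce(-jr)\,F_p(-jA/C)\,F_q(j/C).
\end{equation}
This lies in $\pi^{p+q}\Q(i)$ by \eqref{eq:F}, since $e(-jr)$ is a power of $i$.

For $k\geq1$, we show that the double series converges absolutely. Each row has
at most one term with $|z|<\frac12$. For that term, $|z|=\|n\tau+r\|$ and, by
\eqref{eq:key}, $|n|\ll|n'|$. Since $p+q\geq k+1$, these terms are covered by
Lemma~\ref{lem:conv}. Each term with $|z|\geq\frac12$ is bounded by a constant
times
\begin{equation*}
  |nn'z|^{-1}\leq|nn'|^{-3/2}+|nz|^{-3/2}+|n'z|^{-3/2},
\end{equation*}
the left side being the geometric mean of the three terms on the right. The
first of these is clearly summable. So are the other two: $z$ moves in steps of
$1$ along a row and of $\eps$ along a column, so the sum of $|z|^{-3/2}$ over
the points of a row or column with $|z|\geq\frac12$ is uniformly bounded.
\end{proof}

The row and the column which are omitted from $T$ give rise to the numbers
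\begin{equation}\label{eq:L}
  L_w=\sum_{0\neq m\in r+\Z}\frac1{m^w}
  =4^{w-1}\sum_{j=1}^4e(-jr)F_w(j/4)\in\pi^w\Q(i),\qquad w\geq2.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $s>k\geq1$. Then
\begin{equation}\label{eq:ends}
  T(s,0,k)=Z_{s,k}-\frac{L_{s+k}}{(-C)^s\eps^k},\qquad
  T(0,s,k)=\frac{Z_{s,k}}{\eps^k}-\frac{L_{s+k}}{C^s},
\end{equation}
and, for $p,q\geq1$ with $p+q=s+1$,
\begin{equation}\label{eq:rec}
  T(p,q-1,k)=\eps\,T(p-1,q,k)+C\,T(p,q,k-1).
\end{equation}
\end{lemma}

\begin{proof}
Summing $n^{-s}z^{-k}$ by rows over all points with $n\neq0$ gives $Z_{s,k}$.
To obtain $T(s,0,k)$ we remove the points with $n'=0$, at which $z=\eps m'$ and
$n=-Cm'$. Similarly, since $(n',m')$ runs through $\Lambda$, summing
$(n')^{-s}z^{-k}=\eps^{-k}(n')^{-s}(z')^{-k}$ by columns over all points with
$n'\neq0$ gives $\eps^{-k}Z_{s,k}$. To obtain $T(0,s,k)$ we remove the points
with $n=0$, at which $z=m$ and $n'=Cm$. This proves \eqref{eq:ends}.

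For \eqref{eq:rec}, divide $n'=\eps n+Cz$ by $n^p(n')^qz^k$. Sum by rows if
$p\geq2$, and by columns if $p=1$, in which case $q=s\geq2$. By
Lemma~\ref{lem:order}, the chosen order is permitted for all three series.
\end{proof}

\section{Evaluating the trigonometric series}\label{sec:eval}

We evaluate $Z_{s,k}$ at $\tau$ and at $\bar\tau$ simultaneously, since this
will give both parts of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:Z}
For integers $s>k\geq1$, there are $\alpha,\beta\in\Q(i)$ such that
\begin{equation*}
  Z_{s,k}(\tau,r)=\pi^{s+k}(\alpha+\beta\tau),\qquad
  Z_{s,k}(\bar\tau,r)=\pi^{s+k}(\alpha+\beta\bar\tau).
\end{equation*}
\end{proposition}

\begin{proof}
Fix the weight $w=s+k$, and regard $\eps$, $Z$ and $T$ as functions of the
chosen root, $\tau$ or $\bar\tau$. Write $U\equiv V$ if
$U-V=\pi^w(\alpha+\beta\tau)$ holds for both roots with the same
$\alpha,\beta\in\Q(i)$. Such congruences can be added. They can also be
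multiplied by any element of $\Q(\tau)$, which is understood to be conjugated
along with $\tau$.

We show by induction on $k$, for $0\leq k<w/2$, that
\begin{equation}\label{eq:ind}
  T(p,q,k)\equiv0\qquad\text{whenever $p,q\geq1$ and $p+q+k=w$.}
\end{equation}
For $k=0$ the sum does not involve $\tau$, and Lemma~\ref{lem:order} applies.
Let $k\geq1$ and $s=w-k>k$. By the induction hypothesis, the last term of
\eqref{eq:rec} is congruent to $0$, and by \eqref{eq:L} so is $L_w$.
Lemma~\ref{lem:rec} thus gives
\begin{equation*}
  Z_{s,k}\equiv T(s,0,k)\equiv\eps\,T(s-1,1,k)\equiv\cdots
  \equiv\eps^s\,T(0,s,k)\equiv\eps^{s-k}Z_{s,k}.
\end{equation*}
Since $1-\eps^{s-k}$ is a nonzero element of $\Q(\tau)$, we find that
$Z_{s,k}\equiv0$, as the proposition asserts. Every other member of the chain
is then congruent to $0$ as well, which proves \eqref{eq:ind} and completes the
induction.
\end{proof}

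\begin{proof}[Proof of Theorem~\ref{thm:main}]
In terms of $u=e(t)$, we have
\begin{equation*}
  f(t):=\sec^a(2\pi t)\csc^b(2\pi t)
  =\Bigl(\frac{2u}{u^2+1}\Bigr)^a\Bigl(\frac{2iu}{u^2-1}\Bigr)^b.
\end{equation*}
Apart from $0$ and $\infty$, this rational function can have poles only at the
points $\zeta=e(-r)$ with $r\in\{0,\frac14,\frac12,\frac34\}$, and their orders
are at most $\max(a,b)<s$. The function $v=1/(u-\zeta)$ satisfies
\begin{equation*}
  \cot(\pi(t+r))=i+2i\zeta v,\qquad\frac{dv}{dt}=-2\pi i(v+\zeta v^2).
\end{equation*}
By \eqref{eq:E}, $\pi^{-k}E_k(t+r)$ is therefore a polynomial in $v$ over
$\Q(i)$ of degree exactly $k$. Hence the partial fraction decomposition of $f$
over $\Q(i)$ can be written as a finite sum
\begin{equation*}
  f(t)=\sum_{l\in\Z}g_l\,e(lt)+\sum_r\sum_{k=1}^{s-1}g_{r,k}\,\pi^{-k}E_k(t+r),
  \qquad g_l,\,g_{r,k}\in\Q(i).
\end{equation*}
Take $\tau=\rho/2$. As $s\equiv b\pmod2$, the quotient $f(n\tau)/n^s$ is even
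in $n$. Summing it over $n\neq0$ yields
\begin{equation}\label{eq:final}
  2\psi^{a,b}_s(\rho)=\sum_lg_l\,F_s(l\tau)
  +\sum_r\sum_{k=1}^{s-1}g_{r,k}\,\pi^{-k}Z_{s,k}(\tau,r).
\end{equation}
The series on the right converge absolutely, and hence so does the one on the
left. By \eqref{eq:F} and Proposition~\ref{prop:Z},
\begin{equation}\label{eq:value}
  \psi^{a,b}_s(\rho)=\pi^s(\alpha+\beta\rho)
\end{equation}
for some $\alpha,\beta\in\Q(i)$. Taking real parts, we may assume that
$\alpha,\beta\in\Q$. This is the first assertion.

Now let $\rho^2\in\Q$ and $a+b\geq0$. Then $\bar\tau=-\tau$, and $f$ has no
pole at $u=0$ or $u=\infty$, so that $g_l=0$ for $l\neq0$. By \eqref{eq:final}
and Proposition~\ref{prop:Z}, equation \eqref{eq:value} holds for $\rho$ and
for $-\rho$ with the same $\alpha,\beta$. Since
$\psi^{a,b}_s(-\rho)=(-1)^s\psi^{a,b}_s(\rho)$, we get $\beta=0$ for even $s$
and $\alpha=0$ for odd $s$. In both cases,
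$\psi^{a,b}_s(\rho)\in(\pi\rho)^s\Q$.
\end{proof}

\begin{example}
For $r=0$, the congruence condition on $\gamma$ is not needed. So, for
$\tau=(1+\sqrt5)/2$, we may take
$\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$\eps=(3-\sqrt5)/2$. Let $w=6$, and measure all sums in units of $\pi^6/945$.
Then $L_6=2$ and, by \eqref{eq:base},
\begin{equation*}
  \bigl(T(5,1,0),\ldots,T(1,5,0)\bigr)=(0,\,7,\,0,\,7,\,0).
\end{equation*}
Lemma~\ref{lem:rec} with $k=1$ gives $Z_{5,1}=-\sqrt5$ and
\begin{equation*}
  \bigl(T(5,0,1),\ldots,T(0,5,1)\bigr)
  =\bigl(3,\,3/\eps,\,\sqrt5,\,\sqrt5/\eps,\,-3,\,-3/\eps\bigr).
\end{equation*}
With $k=2$, it then gives $Z_{4,2}=27$. In other words,
\begin{equation*}
  \sum_{n=1}^\infty\frac{\cot(\pi n\tau)}{n^5}=-\frac{\sqrt5}{1890}\pi^5,
  \qquad
  \sum_{n=1}^\infty\frac{\csc^2(\pi n\tau)}{n^4}=\frac{\pi^4}{70}.
\end{equation*}
\end{example}

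\section{Conclusion}

Theorem~\ref{thm:main} has been derived from the two linear relations
\eqref{eq:key}, with all pairs $(a,b)$ treated alike. The inequality $s>k$ plays
two roles in the argument: it makes the sums converge, and it makes
$1-\eps^{s-k}$ nonzero. Straub \cite{straub} asks about series involving
products $\cot(\pi n\tau_1)\cdots\cot(\pi n\tau_d)$ at several algebraic
irrationalities. Such series expand into lattice sums of higher rank, and it
would be interesting to know when units provide enough linear relations to
evaluate those.

\end{document}
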